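# A one-martingale proof of the deviation inequalities for bifurcating Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bitseki Penda, Djellout and Guillin proved exponential deviation inequalities for three empirical means of a bifurcating Markov chain under uniform geometric ergodicity. We give a short proof. After sisters are exchanged at random, both daughters follow the same kernel. A telescoping sum then writes each mean as a martingale plus an initial term, and one application of Azuma's inequality covers all cases. Under pointwise geometric ergodicity, the same martingale gives their fourth moment bound and its analogue of every order. As consequences, we remove the conditions involving the ergodicity rate from their strong law and from their moderate deviation principle for bounded functions.

## 1. Introduction

A bifurcating Markov chain (BMC) describes a trait passed on, with random changes, from a mother cell to her two daughters. Guyon [G] developed the theory in order to test for aging in *Escherichia coli*, and proved laws of large numbers and central limit theorems. Bitseki Penda, Djellout and Guillin [BDG] added nonasymptotic estimates. Their main result, Theorem 3.1 with its extension Theorem 3.2, gives exponential deviation bounds that depend on how the ergodicity rate compares with $1/2$ and $\sqrt2/2$. This note gives a simpler proof of that result.

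### 1.1. The model

Individuals are labelled by $\mathbb T=\{1,2,\dots\}$, and the daughters of $i$ are $2i$ and $2i+1$. The generation of $i$ is $r_i=\lfloor\log_2 i\rfloor$. Put
$$\mathbb G_r=\{i:r_i=r\},\qquad \mathbb T_r=\{i:r_i\le r\}.$$
Individual $i$ carries a trait $X_i$ in a metric space $S$, and $\Delta_i=(X_i,X_{2i},X_{2i+1})$ is its mother–daughters triangle.

Let $P$ be a probability kernel from $S$ to $S^2$. The process $X$ is a BMC with kernel $P$ and initial law $\nu$ if $X_1\sim\nu$ and the following *branching property* holds. Given $(X_j)_{j\in\mathbb T_r}$, the pairs $(X_{2i},X_{2i+1})$, $i\in\mathbb G_r$, are independent with laws $P(X_i,\cdot)$. Two sisters may be dependent and may have different laws.

### 1.2. Definitions

Let $P_0,P_1$ be the marginals of $P$, and let $Q=(P_0+P_1)/2$. If $U_k$ is uniform on $\mathbb G_k$ and independent of $X$, then $X_{U_k}$ has law $\nu Q^k$.

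We write $\mathcal B$ for measurable real functions, $\mathcal B_b$ for bounded ones, and $(\mu,f)=\int f\,d\mu$. For $f\in\mathcal B(S^3)$, set $Pf(x)=\int f(x,y,z)P(x,dy,dz)$. A function on $S$ is regarded as a function on $S^3$ of the first coordinate only, so that $f(\Delta_i)=f(X_i)$ and $Pf=f$.

Let $\Pi$ be a random permutation of $\mathbb T$, independent of $X$, which permutes the generations separately, uniformly and independently. For a deterministic set $I$ with
$$I\subset\mathbb T_r,\qquad N:=|I|\ge2^r,\tag{1.1}$$
put
$$M_I(f)=\sum_{i\in I}f(\Delta_{\Pi(i)}),\qquad \overline M_I(f)=M_I(f)/N .$$
The three means $\overline M_{\mathbb G_r}(f)$, $\overline M_{\mathbb T_r}(f)$ and $\overline M{}^\Pi_n(f)$ of [BDG] correspond to $I=\mathbb G_r$, $I=\mathbb T_r$, and $I=\{1,\dots,n\}$ with $r=r_n$. Condition (1.1) is assumed throughout.

### 1.3. Objectives

Our aims are:

- to prove the exponential inequalities of [BDG] by a single argument (Theorem 4.1);
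- to obtain their moment bounds from the same argument (Theorem 3.1);
- to deduce stronger forms of their strong law and moderate deviation principle (Corollary 3.3 and Theorem 4.5).

The proof in [BDG, Appendices A.3–A.4] iterates a Laplace transform bound separately for each of the three means. For an incomplete generation it classifies ancestors by their numbers of sampled descendants. Triangles need a further argument.

Later work keeps the iteration over generations. It gives Bernstein bounds for ergodicity rates below $1/2$ [BHO], and Gaussian concentration under Wasserstein assumptions [BEG]. There is also a Galton–Watson version [B]. Shriver [S] proves concentration for Lipschitz functions when sisters are conditionally independent and each kernel is Lipschitz. His variance proxy, built from discounted numbers of descendants, is the closest precedent for our quantity $v_r$. Weibel [W] proves an $L^2$ law of large numbers over general sets of vertices when sisters are conditionally i.i.d.

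Our ingredients are classical. The martingale is Doob's, and the recursion defining it is a finite-horizon tree version of the Poisson equation used for ordinary chains by Glynn and Ormoneit [GO]. The random exchange of sisters is Guyon's random lineage, performed at all vertices at once. The same symmetry appears in the moment formulas of [BD]. What we add is the use of this exchange to absorb $\Pi$. After that, no iteration, combinatorics or sampling inequality is needed, and triangles require no separate treatment.

Section 2 constructs the martingale. Section 3 treats moments and Section 4 exponential inequalities. The Appendix states the three textbook results that we use. **The proof of the main theorem consists of Sections 2 and 4.1**, and its only outside input is Azuma's inequality.

## 2. The martingale decomposition

For $\alpha\in(0,1)$, put
$$\beta=\max(\alpha,2/3),\qquad v_r=2^r\sum_{m=0}^r(2\beta^2)^m .$$
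Since $1/2<2/3<\sqrt2/2$, replacing $\alpha$ by $\beta$ makes $2\beta>1$ and does not change the position of the rate relative to $\sqrt2/2$. Summing the geometric series and using $N\ge2^r$, we get a constant $\kappa=\kappa(\alpha)>0$ such that
$$\frac{N^2}{v_r}\ \ge\ \kappa\times\begin{cases}N,&\alpha^2<1/2,\\ N/(r+1),&\alpha^2=1/2,\\ \alpha^{-2(r+1)},&\alpha^2>1/2.\end{cases}\tag{2.1}$$

**Lemma 2.1.** *Let $p\in[2,\infty]$ and $f\in\mathcal B(S^3)$. Suppose that, for some $c>0$ and all $k,l\ge0$,*
$$\|f(\Delta_{U_k})\|_p\le c,\qquad \|Q^lPf(X_{U_k})\|_p\le c\alpha^l.\tag{2.2}$$
*Then, on an extension of the probability space,*
$$M_I(f)=D_0+\sum_{i\in\mathbb T_r}D_i,$$
*where $D_1,D_2,\dots$ are martingale differences and*
$$\|D_0\|_p\le B:=c\sum_{i\in I}\alpha^{r_i},\qquad \|D_i\|_p\le12c\,(2\beta)^{r-r_i}.\tag{2.3}$$
*In particular, $\sum_{i\in\mathbb T_r}\|D_i\|_p^2\le144c^2v_r$.*

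*Proof. Part 1. Exchanging sisters.* Let $\varepsilon=(\varepsilon_i)$ be independent fair coins in $\{0,1\}$, independent of $(X,\Pi)$. Define
$$\tau(1)=1,\qquad\tau(2i)=2\tau(i)+\varepsilon_i,\qquad\tau(2i+1)=2\tau(i)+1-\varepsilon_i .$$
Then $\tau$ permutes each generation. Also, $\tau(i)$ is uniform on $\mathbb G_{r_i}$ and depends only on $\varepsilon_1,\dots,\varepsilon_{i-1}$.

Given $(X,\varepsilon)$, the permutation $\tau^{-1}\circ\Pi$ has the same law as $\Pi$. Hence $A=\tau^{-1}(\Pi(I))$ is independent of $(X,\varepsilon)$. This set has as many points as $I$ in each generation, and
$$M_I(f)=\sum_{i\in A}f(\Delta_{\tau(i)}).$$

Let $\mathcal H_i$ be generated by $A$, $X_1$ and the pairs $(\varepsilon_j,\Delta_{\tau(j)})$, $1\le j\le i$. Then $X_{\tau(i)}$ is $\mathcal H_{i-1}$-measurable. Once $A$ and $\varepsilon$ are fixed, $\mathcal H_{i-1}$ reveals only the generations up to $r_i$ and the daughters of some members of $\mathbb G_{r_i}$ other than $\tau(i)$. By the branching property, the daughters of $\tau(i)$ therefore have law $P(X_{\tau(i)},\cdot)$ given $\mathcal H_{i-1}$ and $\varepsilon$.

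The coin $\varepsilon_i$ is independent of $\mathcal H_{i-1}$, and averaging over it turns both $P_0$ and $P_1$ into $Q$. Thus, for $j\in\{2i,2i+1\}$ and integrable $\varphi(X_{\tau(j)})$,
$$\mathbb E[f(\Delta_{\tau(i)})\mid\mathcal H_{i-1}]=Pf(X_{\tau(i)}),\qquad\mathbb E[\varphi(X_{\tau(j)})\mid\mathcal H_{i-1}]=Q\varphi(X_{\tau(i)}).\tag{2.4}$$

*Part 2. Telescoping.* Let $h_i=\sum_jQ^{r_j-r_i}Pf$, where $j$ ranges over the descendants of $i$ that lie in $A$, counting $i$ as its own descendant. These functions are determined by $A$, vanish for $i\notin\mathbb T_r$, and satisfy
$$h_i=\mathbf 1_A(i)Pf+Qh_{2i}+Qh_{2i+1}.$$
Set
$$\xi_i=\mathbf 1_A(i)f(\Delta_{\tau(i)})+h_{2i}(X_{\tau(2i)})+h_{2i+1}(X_{\tau(2i+1)}).$$
This variable is $\mathcal H_i$-measurable, and (2.4) gives $\mathbb E[\xi_i\mid\mathcal H_{i-1}]=h_i(X_{\tau(i)})$. So the variables $D_i=\xi_i-h_i(X_{\tau(i)})$ are martingale differences. In their sum over $\mathbb T_r$, every $h_i$ with $i\ne1$ cancels, leaving $M_I(f)-h_1(X_1)$. Take $D_0=h_1(X_1)$.

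*Part 3. Size of the terms.* Since $|h_1|\le\sum_{i\in I}|Q^{r_i}Pf|$, we have $\|D_0\|_p\le B$.

Let $m=r-r_i$. A vertex has $2^l$ descendants at distance $l$, so $|h_{2i}|$ and $|h_{2i+1}|$ are at most $\sum_{l<m}2^l|Q^lPf|$. By (2.2) and $2\beta-1\ge1/3$,
$$\|\xi_i\|_p\le c+2c\sum_{l<m}(2\beta)^l\le c+6c\big((2\beta)^m-1\big)\le6c(2\beta)^m .$$
As $\|D_i\|_p\le2\|\xi_i\|_p$, this proves (2.3). Finally, there are $2^{r-m}$ vertices $i$ with $r-r_i=m$, and $\sum_{m=0}^r2^{r-m}(2\beta)^{2m}=v_r$. ∎

**Remark 2.2.** One cannot simply condition on $\Pi$ and skip Part 1. For $P(x,\cdot)=\delta_{(1,-1)}$ and $f(x)=x$ we have $Qf=0$, yet $f(X_i)=1$ at every even vertex.

In [BDG, Appendix A.3, Part 3], a sampled individual whose sister is not sampled is centred using $Qf$ after conditioning on $\Pi$. Its conditional mean is then given by $P_0f$ or $P_1f$, so that step, as written, needs $P_0=P_1$. Identity (2.4) holds without this assumption.

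## 3. Moment bounds and consequences

We use the setting of [G] and [BDG, Section 2]. Let $\mu$ be a probability on $S$. Let $F\subset L^1(\nu)\cap L^1(\mu)$ be a vector space of functions that contains the constants and is stable under squaring. For all $f,g\in F$, assume that:

- the function $(y,z)\mapsto f(y)g(z)$ is integrable under every $P(x,\cdot)$, and its integral, as a function of $x$, belongs to $F$;
- $Q^kf\to(\mu,f)$ pointwise, and $\sup_k|Q^kf|$ is bounded above by an element of $F$.

The ergodicity hypothesis is the following.

**(H1)** If $f\in F$ and $(\mu,f)=0$, there are $g\in F$ and $\alpha\in(0,1)$ with $|Q^lf|\le\alpha^lg$ for all $l\ge0$.

### 3.1. Moments of all orders

**Theorem 3.1.** *Assume (H1) and let $2\le p<\infty$. Suppose that $Pf\in F$, that $(\mu,Pf)=0$, and that $P|f|^p$ is bounded above by an element of $F$. This includes every $f\in F$ with $(\mu,f)=0$. Let $\alpha$ be the rate given by (H1) for $Pf$. Then, with $C$ independent of $r$ and $I$,*
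$$\mathbb E|\overline M_I(f)|^p\le C\times\begin{cases}2^{-rp/2},&\alpha^2<1/2,\\ (r+1)^{p/2}\,2^{-rp/2},&\alpha^2=1/2,\\ \alpha^{rp},&\alpha^2>1/2.\end{cases}$$

*Proof.* For any $g\in F$ and any integer $m$ with $2^m\ge p$, we have $|g|^p\le1+g^{2^m}\in F$. This justifies the claim about $f\in F$.

Now let $g$ be given by (H1) for $Pf$. Then $P|f|^p+|g|^p$ is bounded above by an element of $F$, so $\sup_k\nu Q^k(P|f|^p+|g|^p)<\infty$. Hence (2.2) holds for some $c$. Moreover,
$$B\le c\sum_{k=0}^r(2\beta)^k\le4c(2\beta)^r\le4c\sqrt{v_r}.\tag{3.1}$$
Lemma 2.1 and Burkholder's inequality give $\|M_I(f)\|_p\le12pc\sqrt{v_r}$. Divide by $N$ and use (2.1). ∎

**Remark 3.2.** The case $p=4$ gives Theorem 2.1 and Corollary 2.2 of [BDG], whose critical lines are to be read for $r\ge1$. The case $p=2$, with Chebyshev's inequality, gives their Theorems 2.11 and 2.12.

For $p=4$, Burkholder's inequality can be avoided. If $\mathbb E[D\mid M]=0$, $a=\|M\|_4$ and $d=\|D\|_4$, then Hölder's inequality gives
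$$\mathbb E(M+D)^4\le a^4+6a^2d^2+4ad^3+d^4\le(a^2+4d^2)^2 .$$
By induction, $\|\sum D_i\|_4^2\le4\sum\|D_i\|_4^2$.

### 3.2. Strong law of large numbers

The next result is proved in [BDG, Theorem 2.5] for $\alpha<2^{-1/4}$. A remark there anticipates an improvement through higher moments.

**Corollary 3.3.** *Assume (H1), with any $\alpha\in(0,1)$. If $f\in F$ and $(\mu,f)=0$, then $\overline M{}^\Pi_n(f)\to0$ almost surely.*

*Proof.* Since $2^{r_n}>n/2$, Theorem 3.1 gives $\|\overline M{}^\Pi_n(f)\|_p\le C_pn^{-\eta}$ for every $p\ge2$, where $\eta>0$ depends only on $\alpha$. For $p>1/\eta$, the series $\sum_n\mathbb E|\overline M{}^\Pi_n(f)|^p$ converges. ∎

## 4. Exponential deviation inequalities and consequences

### 4.1. The main theorem

We now assume uniform geometric ergodicity.

**(H2)** There is a probability $\mu$ on $S$ such that every $f\in\mathcal B_b(S)$ with $(\mu,f)=0$ satisfies $\sup_x|Q^lf(x)|\le c\alpha^l$ for all $l\ge0$, for some $c>0$ and $\alpha\in(0,1)$.

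**Theorem 4.1** ([BDG, Theorems 3.1 and 3.2]). *Assume (H2). Let $f$ belong to $\mathcal B_b(S)$ or $\mathcal B_b(S^3)$, with $(\mu,Pf)=0$. Choose $c$ and $\alpha$ so that $|f|\le c$ and $|Q^lPf|\le c\alpha^l$ for all $l\ge0$. There are positive constants $c_0,c',c''$, depending only on $c$ and $\alpha$, such that for every $\delta>0$, with $r_0=\log(\delta/c_0)/\log\alpha$,*
$$\mathbb P\big(\overline M_I(f)>\delta\big)\le\begin{cases}
\exp(c''\delta-c'\delta^2N),&\alpha<\frac12,\ \text{ or }\alpha=\frac12\text{ and }I=\mathbb G_r,\\[3pt]
\exp\big(c''\delta(r+1)-c'\delta^2N\big),&\alpha=\frac12,\\[3pt]
\exp(-c'\delta^2N),&\frac12<\alpha<\frac{\sqrt2}2,\ \ r>r_0-3,\\[3pt]
\exp\big(-c'\delta^2N/(r+1)\big),&\alpha=\frac{\sqrt2}2,\ \ r>r_0-3,\\[3pt]
\exp\big(-c'\delta^2\alpha^{-2(r+1)}\big),&\alpha>\frac{\sqrt2}2,\ \ r>r_0-3.
\end{cases}$$

*Proof.* Lemma 2.1 with $p=\infty$ and Azuma's inequality give
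$$\mathbb P\big(\overline M_I(f)>\delta\big)\le\exp\Big(-\frac{(\delta N-B)_+^2}{288c^2v_r}\Big),\qquad B\le c\sum_{k=0}^r(2\alpha)^k.\tag{4.1}$$
It remains to read off the cases.

*(a) Suppose $\alpha\le1/2$.* By (2.1), $1/v_r\ge\kappa/N$. Also, $(x-B)_+^2\ge x^2-2Bx$ for $x\ge0$. So the bound in (4.1) is at most $\exp(2c'B\delta-c'\delta^2N)$, where $c'=\kappa/(288c^2)$. If $\alpha<1/2$, then $B\le c/(1-2\alpha)$. If $\alpha=1/2$, then $B\le c(r+1)$, and $B=c$ when $I=\mathbb G_r$. This gives the first two lines.

*(b) Suppose $\alpha>1/2$.* Take $c_0=4c/(\alpha^2(2\alpha-1))$. The condition $r>r_0-3$ means $c_0\alpha^{r+3}<\delta$. Under it,
$$B\le\frac{c(2\alpha)^{r+1}}{2\alpha-1}\le\frac{c_0\alpha^{r+3}N}2<\frac{\delta N}2 .$$
So the bound in (4.1) is at most $\exp\big(-\delta^2N^2/(1152c^2v_r)\big)$, and (2.1) gives the last three lines. ∎

**Remark 4.2.** Taking for $I$ the three sets of Section 1.2 gives (3.1)–(3.3) of [BDG], with the one correction described in Remark 4.3. Their thresholds range from $r_0$ to $r_0-3$, and our condition is the weakest of these.

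For $I=\mathbb G_r$ they write $|\mathbb G_r|/r$ and $\alpha^{-2r}$. These forms follow from $r+1\le2r$ for $r\ge1$ and from $\alpha^{-2r}\le\alpha^{-2(r+1)}$. If $r=0>r_0$, then $\delta>c_0>c$ and the probability is zero.

**Remark 4.3.** For $\alpha=1/2$, the statement in [BDG] prints $2c'$ where we have $c''$. Their computation gives $2cc'$, as does ours, and the factor $c$ cannot be dropped.

To see this, let $S=\{0,1\}$, $X_1=1$, $P(x,\cdot)=\delta_{(x,0)}$ and $f(x)=3x$. Then (H2) holds with $\mu=\delta_0$ and $\alpha=1/2$, and $M_{\mathbb T_r}(f)=3(r+1)$ almost surely. For $\delta=5(r+1)/(2N)$ the deviation probability is $1$, whereas $\exp(2c'\delta(r+1)-c'\delta^2N)<1$ for every $c'>0$.

### 4.2. Moderate deviation principle

For fixed $\delta$, the decay is in fact exponential in $N$ for every $\alpha$. We treat the early and late generations separately, as is done for the central limit theorem in [BD].

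**Proposition 4.4.** *Under the assumptions of Theorem 4.1, for every $\delta>0$ there are $\gamma>0$ and $l\ge0$ such that $\mathbb P(\overline M_I(f)>\delta)\le e^{-\gamma N}$ whenever $r\ge l$.*

*Proof.* Choose $l$ with $12c\sum_{m>l}\beta^m\le\delta/2$. By (2.3) and the first two inequalities in (3.1),
$$|D_0|+\sum_{i:\,r_i<r-l}|D_i|\le12c\,2^r\Big(\beta^{r+1}+\sum_{m=l+1}^r\beta^m\Big)\le\frac{\delta N}2 .$$
The remaining differences satisfy $\sum\|D_i\|_\infty^2\le144c^2\,2^{-l}v_l\,N$. Azuma's inequality gives the claim with $\gamma=2^l\delta^2/(1152c^2v_l)$. ∎

The next theorem contains [BDG, Theorem 3.5]. That result also requires $b_n\log n/n\to0$ when $\alpha^2=1/2$, and $b_n\alpha^{r_n+1}/\sqrt n\to0$ when $\alpha^2>1/2$.

**Theorem 4.5.** *Assume (H2). Let $f\in\mathcal B_b(S^3)$ with $Pf=0$, and put $s^2=(\mu,Pf^2)$ and $M_n=\sum_{i\le n}f(\Delta_{\Pi(i)})$. If $b_n/\sqrt n\to\infty$ and $b_n/n\to0$, then $M_n/b_n$ satisfies the large deviation principle with speed $b_n^2/n$ and rate function $x^2/(2s^2)$. When $s=0$, the rate is $0$ at the origin and $+\infty$ elsewhere.*

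*Proof.* We use the standard exponential martingale argument; compare [D]. Fix $\lambda\ne0$ and set $\theta=\lambda b_n/n$, so that $\theta\to0$ and $n\theta^2\to\infty$. Put
$$V_n=\frac1n\sum_{i\le n}Pf^2(X_{\Pi(i)}),\qquad Z_n=\prod_{i\le n}\frac{e^{\theta f(\Delta_{\Pi(i)})}}{(Pe^{\theta f})(X_{\Pi(i)})}.$$
Conditioning on $\Pi$ and then on successive generations gives $\mathbb EZ_n=1$. Uniformly on $S$, we have $\log Pe^{\theta f}=\theta^2Pf^2/2+O(|\theta|^3)$. Hence
$$e^{\theta M_n}=Z_n\exp\big(n\theta^2(V_n/2+o(1))\big),$$
where the $o(1)$ is uniform on the probability space.

Fix $\delta>0$ and let $E_n=\{|V_n-s^2|>\delta\}$. Proposition 4.4, applied to $\pm(Pf^2-s^2)$, shows that $\mathbb P(E_n)$ is exponentially small in $n$. Both $Z_n$ and $e^{\theta M_n}$ are at most $e^{2n|\theta|\|f\|_\infty}=e^{o(n)}$. So their integrals over $E_n$ tend to $0$, and $\mathbb E[Z_n\mathbf 1_{E_n^c}]\to1$. Therefore
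$$(1-o(1))\,e^{n\theta^2(s^2-\delta+o(1))/2}\le\mathbb Ee^{\theta M_n}\le e^{n\theta^2(s^2+\delta+o(1))/2}+o(1).$$
As $\delta$ is arbitrary, $(n/b_n^2)\log\mathbb Ee^{\theta M_n}\to\lambda^2s^2/2$. The Gärtner–Ellis theorem completes the proof. ∎

## Appendix. Classical results used

Let $D_1,\dots,D_n$ be martingale differences.

**Azuma's inequality** [A, H]. If $|D_i|\le a_i$ almost surely, then for $t\ge0$,
$$\mathbb P\Big(\sum D_i>t\Big)\le\exp\Big(-\frac{t^2}{2\sum a_i^2}\Big).$$

**Burkholder's inequality** [Bu]. For $2\le p<\infty$,
$$\Big\|\sum D_i\Big\|_p\le(p-1)\Big\|\Big(\sum D_i^2\Big)^{1/2}\Big\|_p\le(p-1)\Big(\sum\|D_i\|_p^2\Big)^{1/2}.$$
The second step is Minkowski's inequality in $L^{p/2}$.

**The Gärtner–Ellis theorem** [DZ, Theorem 2.3.6]. Let $a_n\to\infty$ and let $W_n$ be real random variables. Suppose that $a_n^{-1}\log\mathbb Ee^{\lambda a_nW_n}\to\Lambda(\lambda)$ for all real $\lambda$, with $\Lambda$ finite and differentiable. Then $(W_n)$ satisfies the large deviation principle with speed $a_n$ and rate function $\sup_\lambda(\lambda x-\Lambda(\lambda))$.
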